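\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof of the Binder--Voda Estimate on the Number of
Eigenvalues of a Quasiperiodic Jacobi Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasiperiodic Jacobi matrices of size $n$ with analytic coefficients
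and a strongly Diophantine frequency, at an energy $E_0$ where the Lyapunov
exponent is positive. Binder and Voda proved that at most $(\log n)^{C_0}$
eigenvalues lie within $n^{-C_1}$ of $E_0$, and that at most $(\log n)^{C_0}$
zeros of the determinant lie within $n^{-1}$ of any real phase. We give a short
proof of both statements using only classical complex analysis and linear
algebra, with no large deviation theorem and no Avalanche Principle. For the
eigenvalues the proof gives the bound $O(\log n)$.
\end{abstract}

\section{Introduction}

Fix real analytic functions $a:\TT\to\RR$ and $b:\TT\to\CC$ on $\TT=\RR/\ZZ$.
The function $b$ may have zeros, but $b\not\equiv0$. Fix also $\alpha>1$ and a
frequency $\omega\in(0,1)$ such that
\begin{equation}\label{eq:DC}
\|n\omega\|\ge\frac{C_\omega}{n(\log n)^{\alpha}},\qquad n\ge2 .
\end{equation}
For some $\rho\in(0,1)$, the functions $a$, $b$, and
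$\tilde b(z)=\overline{b(\bar z)}$ are bounded, analytic, and $1$-periodic on
the strip $\cS=\{|\im z|<\rho\}$. For $z\in\cS$ define the Jacobi operator
\[
[H(z)\phi](k)=-b(z+(k+1)\omega)\phi(k+1)-\tilde b(z+k\omega)\phi(k-1)
+a(z+k\omega)\phi(k).
\]
Its restriction to $[0,n-1]$ with Dirichlet boundary conditions is an
$n\times n$ matrix $H^{(n)}(z)$, which is Hermitian for real $z$. Write $L(E)$
for the Lyapunov exponent (see \eqref{eq:L}) and $\cD(z,r)$ for the open disk
with center $z$ and radius $r$. Zeros and eigenvalues are always counted with
multiplicity.

The purpose of this paper is to give a simple proof of the theorem of Binder
and Voda \cite{BV} stated below. The case $b\equiv1$ goes back to Goldstein and
Schlag \cite[Proposition 4.9]{GS08}, and Geng and Tao \cite{GT} have carried the
method over to more general frequencies. These proofs apply Jensen's formula
after establishing a sharp large deviation estimate for the determinants. That
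estimate is the bulk of the work. It requires the deviation theorem for
subharmonic functions of \cite{GS01}, several rounds of the Avalanche
Principle, a rate of convergence for the finite scale Lyapunov exponents, and
$BMO$ bounds. A modulus of continuity in the energy is needed as well. Han and
Schlag \cite{HS} recently simplified a related local zero count, but they take
a deviation estimate for the determinants as an input.

We use none of these results, and we do not reprove them. Two changes make this
possible. First, we compare the determinants with the \emph{maximum} of the norm
of the transfer matrix, and not with its logarithmic mean. Upper bounds then
hold by definition, and lower bounds are obtained by shifting a point where the
maximum is attained. Second, we pass from short to long intervals by applying
Rouch\'e's theorem to the Desnanot--Jacobi identity. This gives an exact linear
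recursion for the numbers of zeros.

\begin{mainthm}
Let $E_0\in\RR$ satisfy $L(E_0)\ge\gamma>0$, and put $C_0=\alpha+4$. There are
constants $C_1$ and $n_0$, depending on $a,b,E_0,\omega,\gamma$, such that the
following hold for all $x_0\in\TT$ and $n\ge n_0$.
\begin{enumerate}
\item[(i)] $H^{(n)}(x_0)$ has at most $(\log n)^{C_0}$ eigenvalues $E$ with
$|E-E_0|<n^{-C_1}$.
\item[(ii)] $\det(H^{(n)}(\cdot)-E_0)$ has at most $(\log n)^{C_0}$ zeros in
$\cD(x_0,n^{-1})$.
\end{enumerate}
\end{mainthm}

In \cite{BV} the phase variable is $e^{2\pi iz}$. The image of
$\cD(x_0,n^{-1})$ in that variable contains $\cD(e^{2\pi ix_0},n^{-1})$, so (ii)
covers their formulation. The Main Theorem follows from Theorem~\ref{thm:count},
which gives the sharper bounds $C\log n$ in (i) and $C(\log n)^{\alpha+3}$ in
(ii). The bound in \cite[Theorem 4.13]{BV} has an exponent larger than
$2\alpha+4$ in both cases.

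Several ideas below come from earlier work. That three shifts of a determinant
cannot all be small is an idea of \cite{GS08}, also used in
\cite[Lemma 4.6]{BV}. A lower bound in terms of nearby zeros, like our
Proposition~\ref{prop:lower}, is derived from large deviations in
\cite[Lemma 3.2]{HS}. Sliding an interval until its determinant has boundedly
many nearby zeros is the device of \cite[Lemma 3.1]{HS}, and is related to the
degree count in \cite{J}. Counting eigenvalues through the sites with no good
Green's function is standard (see \cite{B,GS08}), and the change of energy is
treated as an error term at a logarithmic scale also in \cite[Section 3]{GJ}.
Comparison with the supremum as an alternative to large deviations appears, with
a different method, in \cite[Section 2]{AJS}. Finally, addition formulas for
numbers of zeros were obtained from the Avalanche Principle in \cite{GS11} and
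\cite[Section 4]{TV}.

\section{Preliminaries}

The letters $c,C$ denote positive constants that depend only on
$a,b,E_0,\omega,\gamma$ and may change from line to line. The same dependence is
understood when we say that $k$ or $n$ is large.

The Lyapunov exponent is defined by
\begin{equation}\label{eq:L}
L(E_0)=\lim_{k\to\infty}\frac1k\int_\TT\log\|T(x+(k-1)\omega)\cdots T(x)\|\,dx,
\end{equation}
where
\[
T(x)=\frac1{b(x+\omega)}
\begin{bmatrix}a(x)-E_0&-\tilde b(x)\\ b(x+\omega)&0\end{bmatrix}.
\]
Multiplying $a$, $b$, and $E_0$ by one positive constant changes neither $T$ nor
the zeros in $z$ of the determinants. It rescales the eigenvalues, which is
compensated by replacing $C_1$ with $C_1+1$. We may therefore assume that
\begin{equation}\label{eq:norm}
\int_\TT\log|b(x)|\,dx=0 .
\end{equation}

Let $\beta=b\tilde b$, so that $\beta=|b|^2$ on $\RR$. We will work with the
analytic transfer matrices
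\[
A(z)=\begin{bmatrix}a(z)-E_0&-\beta(z)\\1&0\end{bmatrix},\qquad
M_k(z)=A(z+(k-1)\omega)\cdots A(z),\qquad M_0=I .
\]
They satisfy $\det M_k(z)=\prod_{j=0}^{k-1}\beta(z+j\omega)$. Put
$f_k(z)=\det(H^{(k)}(z)-E_0)$, with $f_0=1$ and $f_{-1}=0$. The three-term
recursion for tridiagonal determinants gives
\begin{equation}\label{eq:entries}
M_k(z)=\begin{bmatrix}f_k(z)&-\beta(z)f_{k-1}(z+\omega)\\
f_{k-1}(z)&-\beta(z)f_{k-2}(z+\omega)\end{bmatrix},\qquad k\ge1 .
\end{equation}
Computing $\det M_{k+1}(z)$ from \eqref{eq:entries} and cancelling $\beta(z)$,
we obtain the Desnanot--Jacobi identity
\begin{equation}\label{eq:DJ}
f_{k+1}(z)f_{k-1}(z+\omega)=f_k(z)f_k(z+\omega)-\det M_k(z+\omega).
\end{equation}

By \eqref{eq:DC}, any $k\ge2$ consecutive points of an orbit $x+j\omega$ are
separated in $\TT$ by at least $ck^{-1}(\log k)^{-\alpha}$. In particular, for
large $k$, the disks of radius $k^{-2}$ centered at these points are disjoint
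modulo $1$.

Our lower bounds for analytic functions all come from the following classical
fact.

\begin{lem}\label{lem:harnack}
Let $\Omega$ be a disk or a strip, and let $K\subset\Omega$ be compact. There is
a constant $C=C(\Omega,K)$ with the following property. Let $F$ be analytic on
$\Omega$, with $|F|\le M$ and $\max_K|F|\ge e^{-N}M>0$. Then there are $m\le CN$
zeros $\zeta_1,\dots,\zeta_m$ of $F$, which include all its zeros in $K$, such
that
\[
|F(z)|\ge e^{-CN}M\prod_{j=1}^m|z-\zeta_j|,\qquad z\in K .
\]
If $\Omega=\cD(z_0,2r)$ and $K=\overline{\cD(z_0,r)}$ with $r\le1$, then $C$ is
an absolute constant.
\end{lem}

\begin{proof}
Assume $M=1$, and fix a connected open set $U$ with $K\subset U\Subset\Omega$.
Let $\varphi_\zeta$ be a conformal map of $\Omega$ onto the unit disk with
$\varphi_\zeta(\zeta)=0$. By compactness there are $c,\theta>0$ such that
$c|z-\zeta|\le|\varphi_\zeta(z)|\le\theta<1$ for $z,\zeta\in U$. Write
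$F=g\prod_{j=1}^m\varphi_{\zeta_j}$, where the $\zeta_j$ are the zeros of $F$ in
$U$. The Schwarz lemma gives $|g|\le1$. At some $w\in K$ we have
$e^{-N}\le|g(w)|\theta^m$, so $m\le CN$ and $-\log|g(w)|\le N$. The function
$-\log|g|$ is nonnegative and harmonic on $U$, so by Harnack's inequality it is
at most $CN$ on $K$. This proves the estimate. The last assertion follows by
rescaling, because $|z-\zeta_j|/r\ge|z-\zeta_j|$.
\end{proof}

When $\Omega=\cS$ we always take for $K$ the rectangle
$\cR=[0,1]+i[-\rho/2,\rho/2]$.

\section{Estimates for the Transfer Matrix}

The size of the determinants will be measured against
\[
S_k=\max_{x\in\RR}\|M_k(x)\| .
\]
The next lemma contains everything we need about the growth of $M_k$. The
Lyapunov exponent is not used after it.

\begin{lem}\label{lem:growth}
The function $f_1=a-E_0$ is not identically zero, and for all $k\ge0$ we have
\begin{gather}
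e^{\gamma k}\le S_k\le e^{Ck},\label{eq:S}\\
e^{-Ck|y|}S_k\le\max_{x\in\RR}\|M_k(x+iy)\|\le e^{Ck|y|}S_k,
\qquad|y|\le\rho/2,\label{eq:lines}\\
|\det M_k(z)|\le Ce^{\gamma k/2},\qquad|\im z|\le c.\label{eq:det}
\end{gather}
\end{lem}

\begin{proof}
Clearly $\|M_k\|\le e^{Ck}$ on $\cS$. With $P=\diag(b,1)$ we have
\[
T(x)=b(x)^{-1}P(x+\omega)^{-1}A(x)P(x).
\]
Since $\log\|P^{\pm1}\|$ is integrable, \eqref{eq:norm} shows that
$k^{-1}\int_\TT\log\|M_k\|\to L(E_0)$. By subadditivity the limit is also the
infimum, and \eqref{eq:S} follows.

If $a\equiv E_0$, then $M_2(x)=-\diag(\beta(x+\omega),\beta(x))$. The ergodic
theorem for the shift by $2\omega$ and \eqref{eq:norm} then give $L(E_0)=0$,
contrary to our assumption.

Let $h(y)=\log\max_x\|M_k(x+iy)\|$. By the three lines theorem $h$ is convex.
Since $h\le Ck$ and $h(0)\ge0$, we get $h(y)-h(0)\le Ck|y|$ for $|y|\le\rho/2$.
Together with $h(y)+h(-y)\ge2h(0)$ this proves \eqref{eq:lines}.

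By \eqref{eq:norm} there is $\tau>0$ with
$\int_\TT\log(\beta+\tau)\le\gamma/4$. For $|y|\le c$ we have
$|\beta(x+iy)|\le\beta(x)+\tau$. The Birkhoff averages of the continuous
function $\log(\beta+\tau)$ converge uniformly to its mean, which gives
\eqref{eq:det}.
\end{proof}

\section{Estimates for the Determinants}

We begin by finding points at which $|f_k|$ is almost as large as $S_k$. Set
$\kappa=\min\{1,\max_\cR|f_1|\}$, which is positive by Lemma~\ref{lem:growth}.

\begin{lem}\label{lem:three}
Let $k$ be large and $1\le q\le k^{3/5}$. Assume that
$\max_\cR|f_{q-1}|\ge\kappa$ and $\max_\cR|f_{2q-1}|\ge\kappa$. Then there is a
point $z_*$ with $|\im z_*|\le1/k$ such that
\[
\max_{s=0,1,2}|f_k(z_*+(j+sq)\omega)|\ge k^{-Cq}S_k
\qquad\text{for all }0\le j<q .
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:harnack} on $\cS$ to $\beta$ with $N=C$, and to $f_{q-1}$
and $f_{2q-1}$ with $N=Cq$. This produces at most $Cq=o(k)$ zeros in all. Hence
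some line $\Gamma=\{\im z=y\}$ with $0\le y\le1/k$ is at distance at least
$k^{-2}$ from each of them. By the same lemma and periodicity,
\begin{equation}\label{eq:online}
|\beta|\ge k^{-C},\qquad\|A^{\pm1}\|\le k^{C},\qquad
|f_{q-1}|,\,|f_{2q-1}|\ge k^{-Cq}\qquad\text{on }\Gamma .
\end{equation}
All points considered below lie on $\Gamma$. By \eqref{eq:lines} we can choose
$z_*\in\Gamma$ with $\|M_k(z_*)\|\ge cS_k$.

Fix $j$, and put $z=z_*+j\omega$ and $w=z+k\omega$. The three products
$M_k(z+sq\omega)$ have the common factor $X=M_{k-2q}(z+2q\omega)$. More
precisely, with $e_1=(1,0)^T$,
\[
f_k(z+sq\omega)=v_s^TXu_s,\qquad
u_s=M_{(2-s)q}(z+sq\omega)e_1,\qquad v_s=M_{sq}(w)^Te_1 .
\]
From $XM_{j+2q}(z_*)=M_j(z_*+k\omega)M_k(z_*)$ and \eqref{eq:online} we get
$\|X\|\ge k^{-Cq}S_k$. Since $q\log k=o(k)$, \eqref{eq:S} and \eqref{eq:det} show
that the second singular value $|\det X|/\|X\|$ is at most $1$. Thus
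\[
X=\|X\|\,\xi\eta^T+Y,\qquad\|\xi\|=\|\eta\|=1,\qquad\|Y\|\le1 .
\]

The vectors $u_s,v_s$ have norm at most $e^{Cq}$. For $0\le s<t\le2$ and
$d=(t-s)q\in\{q,2q\}$, formula \eqref{eq:entries} gives
\begin{align*}
|u_s\wedge u_t|&=|\det M_{(2-t)q}(z+tq\omega)|\,|f_{d-1}(z+sq\omega)|,\\
|v_s\wedge v_t|&=|\det M_{sq+1}(w)|\,|f_{d-1}(w+(sq+1)\omega)| .
\end{align*}
By \eqref{eq:online} both quantities are at least $k^{-Cq}$. Because
\[
|u_s\wedge u_t|\le|\eta^Tu_s|\,\|u_t\|+|\eta^Tu_t|\,\|u_s\|,
\]
we have $|\eta^Tu_s|\ge k^{-Cq}$ for at least two of the three indices $s$. In
the same way $|v_s^T\xi|\ge k^{-Cq}$ for at least two of them. Some $s$ has both
properties, and for this $s$
\[
|f_k(z+sq\omega)|\ge k^{-Cq}S_k-e^{Cq}.
\]
By \eqref{eq:S}, the second term is at most half of the first for large $k$.
\end{proof}

We now apply this lemma twice, first with $q=1$ and then with $q$ close to
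$\sqrt k$. Let $\nu_k(z)$ be the number of zeros of $f_k$ in $\cD(z,k^{-2})$.

\begin{prop}\label{prop:lower}
There is a constant $C_*$ such that the following hold for all large $k$.
\begin{enumerate}
\item[(a)] Modulo $1$, the function $f_k$ has at most $C_*k$ zeros with
$|\im z|\le\rho/2$.
\item[(b)] If $|\im z|\le2/k$, then $\nu_k(z)\le k^{2/3}$. If moreover $f_k$ has
no zeros in $\cD(z,\delta)$, where $0<\delta\le1$, then
\[
|f_k(z)|\ge S_k\,e^{-k^{2/3}}\,\delta^{\nu_k(z)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The assumptions of Lemma~\ref{lem:three} hold for $q=1$. Hence
\begin{equation}\label{eq:nonzero}
\max_\cR|f_k|\ge k^{-C}e^{\gamma k}\ge1\qquad\text{for all large }k .
\end{equation}
Since $|f_k|\le e^{Ck}$ on $\cS$, part (a) follows from Lemma~\ref{lem:harnack}.

Now let $p/q$ be the first convergent of $\omega$ with $q\ge\sqrt k$. The
preceding denominator $q'<\sqrt k$ satisfies $q\le\|q'\omega\|^{-1}$, so
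\eqref{eq:DC} gives $q\le k^{3/5}$. By \eqref{eq:nonzero}, Lemma~\ref{lem:three}
applies with this $q$. As $|\omega-p/q|<q^{-2}$, the three numbers
$(j+sq)\omega$ in that lemma lie within $3/q$ of $jp/q$ modulo $1$. Moreover,
$jp/q$ runs through all multiples of $1/q$ modulo $1$. Therefore, if
$|\im z|\le2/k$,
\[
\max_{|w-z|\le4/q}|f_k(w)|\ge k^{-Cq}S_k .
\]
On the other hand, \eqref{eq:lines} gives $|f_k|\le e^{Ck/q}S_k\le e^{Cq}S_k$ on
$\cD(z,8/q)$. Lemma~\ref{lem:harnack}, with $N=Cq\log k$, yields
\[
|f_k(z)|\ge k^{-Cq}S_k\prod_{j=1}^m|z-\zeta_j|,\qquad
\nu_k(z)\le m\le Cq\log k .
\]
The $\nu_k(z)$ factors with $\zeta_j\in\cD(z,k^{-2})$ are at least $\delta$, and
the others are at least $k^{-2}$. This proves (b), because
$q(\log k)^2=o(k^{2/3})$.
\end{proof}

The next lemma shows that all eigenvectors with eigenvalue near $E_0$ are
concentrated on one set of $O(\log n)$ sites.

\begin{lem}\label{lem:sites}
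There is a constant $C_1$ such that, for large $n$ and any $x_0\in\TT$, there is
a set $\cB$ of at most $C\log n$ sites with the following property. If
$H^{(n)}(x_0)\psi=E\psi$, $\|\psi\|=1$, and $|E-E_0|<n^{-C_1}$, then
$|\psi(m)|\le1/n$ for all $m\notin\cB$.
\end{lem}

\begin{proof}
Let $B$ be a large constant. The constants $c,C$ within this proof do not depend
on it. Choose $l$ to maximize $e^{-\gamma l/2}S_l$ over
$0\le l\le\lceil B\log n\rceil$. By \eqref{eq:S} the maximum is at least
$n^{\gamma B/2}$ and at most $e^{Cl}$. Thus
\begin{equation}\label{eq:scale}
cB\log n\le l\le2B\log n,\qquad
S_k\le e^{-\gamma(l-k)/2}S_l\quad\text{for }0\le k\le l .
\end{equation}
Write $x_j=x_0+j\omega$ and $J_m=\{j\in\ZZ:l/3\le m-j\le2l/3\}$. Call a site $m$
\emph{good} if $l\le m\le n-l$ and some $j\in J_m$ satisfies
\begin{equation}\label{eq:good}
|f_l(x_j)|\ge e^{-\gamma l/24}S_l .
\end{equation}
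Let $\cB$ consist of the remaining sites of $[0,n-1]$.

We first bound $\#\cB$. Call $j\in[0,n-1]$ \emph{resonant} if $f_l$ has a zero
in $\cD(x_j,n^{-2})$. These disks are disjoint modulo $1$, so by
Proposition~\ref{prop:lower}(a) at most $C_*l$ indices are resonant. Let
$l\le m\le n-l$. The disks $\cD(x_j,l^{-2})$, $j\in J_m$, are also disjoint
modulo $1$, so $\sum_{j\in J_m}\nu_l(x_j)\le C_*l$. Since $\#J_m\ge l/4$, at
least $l/8$ indices $j\in J_m$ have $\nu_l(x_j)\le8C_*$. If one of these is not
resonant, then Proposition~\ref{prop:lower}(b) gives
\[
|f_l(x_j)|\ge S_l\,e^{-l^{2/3}}n^{-16C_*},
\]
which implies \eqref{eq:good} when $B$ and $n$ are large. So either $m$ is good,
or $J_m$ contains at least $l/8$ resonant indices. Each index belongs to at most
$l$ of the sets $J_m$, so the second alternative occurs for at most $8C_*l$
sites. Hence $\#\cB\le(8C_*+2)l$.

Now let $m$ be good, take $j\in J_m$ satisfying \eqref{eq:good}, and put
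$G=(H^{(l)}(x_j)-E_0)^{-1}$. For $0\le s\le t<l$, Cramer's rule and
\eqref{eq:det} give
\[
|G(s,t)|=|G(t,s)|
=\frac{|f_s(x_j)f_{l-1-t}(x_{j+t+1})|}{|f_l(x_j)|}\prod_{r=s+1}^{t}|b(x_{j+r})|
\le Ce^{\gamma(t-s)/4+\gamma l/24}\,\frac{S_sS_{l-1-t}}{S_l}.
\]
In particular $\|G\|\le e^{Cl}$. Since $l/3\le m-j\le2l/3$, we also get from
\eqref{eq:scale} that
\[
|G(m-j,0)|+|G(m-j,l-1)|\le Ce^{-\gamma l/24}.
\]
Let $\phi=(\psi(j),\dots,\psi(j+l-1))^T$. The vector $(H^{(l)}(x_j)-E_0)\phi$
differs from $(E-E_0)\phi$ only in its first and last entries, and there by at
most $C$. Applying $G$, we find
\[
|\psi(m)|\le e^{Cl}n^{-C_1}+Ce^{-\gamma l/24}.
\]
By \eqref{eq:scale} this is at most $1/n$ if we choose first $B$ and then $C_1$
large enough.
\end{proof}

We can now prove the two counting estimates.

\begin{thm}\label{thm:count}
Let $E_0\in\RR$ satisfy $L(E_0)\ge\gamma>0$. There are constants $C_1$, $C_2$,
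and $n_0$, depending on $a,b,E_0,\omega,\gamma$, such that for all $x_0\in\TT$
and $n\ge n_0$,
\begin{gather}
\#\{E:\ \det(H^{(n)}(x_0)-E)=0,\ |E-E_0|<n^{-C_1}\}\le C_2\log n,
\label{eq:countE}\\
\#\{z:\ \det(H^{(n)}(z)-E_0)=0,\ |z-x_0|<n^{-1}\}\le C_2(\log n)^{\alpha+3}.
\label{eq:countz}
\end{gather}
\end{thm}

\begin{proof}
Let $\psi_1,\dots,\psi_d$ be orthonormal eigenvectors for the eigenvalues counted
in \eqref{eq:countE}. Lemma~\ref{lem:sites} and Bessel's inequality give
\[
d\Big(1-\frac1n\Big)\le\sum_{m\in\cB}\sum_{s=1}^d|\psi_s(m)|^2\le\#\cB\le C\log n .
\]
This proves \eqref{eq:countE}.

For \eqref{eq:countz}, set $l=\lceil(12\gamma^{-1}\log n)^3\rceil$. By
Proposition~\ref{prop:lower}(a), the functions $f_k(\cdot+j\omega)$ with
$l\le k\le n$ and $0\le j\le n$ have altogether at most $Cn^3$ zeros in
$\cD(x_0,3/n)$. So we can choose $r\in[1/n,2/n]$ such that the circle $|z-x_0|=r$
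is at distance at least $n^{-5}$ from all zeros of these functions. For $z$ on
this circle and all such $k,j$, Proposition~\ref{prop:lower}(b) and \eqref{eq:S}
give
\[
\log|f_k(z+j\omega)|\ge\gamma k-k^{2/3}(1+5\log n)\ge\gamma k/2 .
\]
By \eqref{eq:det}, for $l\le k<n$ and $0\le j<n$ we therefore have on the circle
\[
|f_k(z+j\omega)f_k(z+(j+1)\omega)|\ge e^{\gamma k}>|\det M_k(z+(j+1)\omega)| .
\]
Let $N_k(j)$ be the number of zeros of $f_k$ in $\cD(x_0+j\omega,r)$. Rouch\'e's
theorem, applied to \eqref{eq:DJ}, shows that
\[
N_{k+1}(j)-N_k(j)=N_k(j+1)-N_{k-1}(j+1),\qquad l\le k<n,\quad0\le j<n .
\]
Iterating, we get $N_{l+j}(0)-N_{l+j-1}(0)=N_l(j)-N_{l-1}(j)$ for
$1\le j\le n-l$. Summing over $j$ gives
\[
N_n(0)=N_l(0)+\sum_{j=1}^{n-l}\big(N_l(j)-N_{l-1}(j)\big)
\le\sum_{j=0}^{n-l}N_l(j).
\]
Modulo $1$, at most $C_*l$ zeros $\zeta$ of $f_l$ can contribute to the last sum.
Such a zero contributes to $N_l(j)$ only if $\|x_0+j\omega-\re\zeta\|<2/n$. By the
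separation of the orbit, this happens for at most $C(\log n)^\alpha$ values of
$j$. Hence $N_n(0)\le Cl(\log n)^\alpha$, which proves \eqref{eq:countz}.
\end{proof}

We close by noting that the constants are as uniform as those in
\cite[Theorem 4.13]{BV}. The only step that was not quantitative is the proof of
\eqref{eq:det}. Lemma~\ref{lem:harnack}, applied to $\beta$, and H\"older's
inequality give $\int_\TT\beta^{-c}\le C$. Therefore
\[
\int_\TT\log(\beta+\tau)=\int_\TT\log(1+\tau/\beta)\le C\tau^{c},
\]
which determines $\tau$. The rate of convergence of the Birkhoff averages is
controlled by $\omega$ and the Lipschitz constant of $\log(\beta+\tau)$. The
number $\kappa$ affects Proposition~\ref{prop:lower} only through the threshold
for $k$. Thus, in terms of the data before the normalization \eqref{eq:norm},
$C_1$ and $C_2$ depend only on $\omega$, $\gamma$, $\rho$, and upper bounds for
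$\sup_\cS|a|$, $\sup_\cS|b|$, $|E_0|$, and $|\int_\TT\log|b||$. The threshold $n_0$
depends in addition on a lower bound for $\int_\TT\log|a-E_0|$.

\end{document}
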